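\documentclass[reqno]{amsart}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sing}{\mathrm{Sing}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{Automatic domination for flows with singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Araujo, Arbieto and Salgado proved that a continuous invariant splitting into a contracting and a sectionally expanding bundle is dominated, provided it is dominated at the singularities. We remove this proviso for all attracting sets of $C^r$-generic vector fields, in every dimension and for $1\le r\le\infty$. We also remove it for all $C^2$ attractors with one singularity and a one-dimensional contracting bundle. Examples show that none of these restrictions can be dropped.
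\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic set is defined by contraction along one bundle and expansion along another. For sets such as the Lorenz attractor, where regular orbits accumulate on singularities, Morales, Pacifico and Pujals \cite{MPP} and Metzger and Morales \cite{MM} replaced expansion of length by expansion of area. Their notions of singular and sectional hyperbolicity include a third requirement, domination; see \cite{AP,BDV}.

\begin{definition}
A continuous $DX_t$-invariant splitting $T_\Lambda M=E\oplus F$ into nonzero bundles, over a compact invariant set of a flow $X_t$, is \emph{dominated} if for some $C,\lambda>0$
\begin{equation}\label{dom}
\|DX_t|_{E_x}\|\,\|DX_{-t}|_{F_{X_t(x)}}\|\le Ce^{-\lambda t},\qquad x\in\Lambda,\ t\ge0.
\end{equation}
\end{definition}

Domination yields invariant cones, strong stable manifolds and persistence under perturbation, so one would like to know when it follows from the other two requirements. Araujo, Arbieto and Salgado \cite{AAS} showed that it need only be checked at the singularities. They also gave examples in which it fails there. These are saddles and cycles of saddle connections, and none of them is attracting.

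Later criteria use quadratic forms \cite{AS13}, exterior powers \cite{AS15}, or the linear Poincar\'e flow \cite{GY,CLYZ}. The one closest to \cite{AAS} is due to Salgado \cite{Sa}: a continuous invariant splitting is dominated if and only if a uniform gap separates the Lyapunov exponents of the two bundles for all invariant measures. For the Dirac measure at a singularity, this gap is again domination at that singularity. The other criteria also keep some form of domination among their hypotheses.

Here we show that for attracting sets the hypothesis at the singularities is usually superfluous: contraction and sectional expansion along the regular orbits force the eigenvalues into the right order.

Section~\ref{s:results} states the theorems. Section~\ref{s:appl} gives applications and states the counterexamples. Theorems~\ref{C}, \ref{A} and \ref{B} are proved in Sections~\ref{s:C}, \ref{s:A} and \ref{s:B}, respectively. The examples are built in Section~\ref{s:ex}.

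\section{Statements of the results}\label{s:results}

Let $M$ be a compact Riemannian manifold of dimension $n\ge3$. Let $\mathfrak X^r(M)$ be the space of $C^r$ vector fields on $M$, pointing inward along the boundary if there is one. We write $\sing(X)$ for the set of zeros of $X$.

A compact invariant set $\Lambda$ is \emph{Lyapunov stable} if each of its neighborhoods contains the forward orbit of a smaller one. Such a set contains every point whose backward orbit tends to it. The set $\Lambda$ is \emph{attracting} if it is the maximal invariant set of a trapping region, and an \emph{attractor} if it is also transitive. It is \emph{chain transitive} if any two of its points are joined by pseudo-orbits in $\Lambda$ with arbitrarily small jumps. Attracting sets are Lyapunov stable, and attractors are chain transitive.

\begin{definition}
A $DX_t$-invariant splitting $T_\Lambda M=E\oplus F$, with constant dimensions $s=\dim E\ge1$ and $d=\dim F\ge2$ and projections $\pi_E,\pi_F$, is \emph{admissible} if $E$ is continuous at each singularity in $\Lambda$ and, for some integer $k\ge1$ and all $t\ge0$,
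\begin{gather}
\|\pi_E\|,\ \|\pi_F\|\le k,\label{ang}\\
\|DX_t|_{E}\|\le ke^{-t/k},\label{con}\\
|DX_tv\wedge DX_tw|\ge k^{-1}e^{t/k}\,|v\wedge w|\qquad (x\in\Lambda,\ v,w\in F_x).\label{sec}
\end{gather}
\end{definition}

Every continuous invariant splitting with $E$ uniformly contracted and $F$ sectionally expanding is admissible. The set $\Lambda$ is \emph{sectional-hyperbolic} if it has a dominated admissible splitting and its singularities are hyperbolic. A splitting is \emph{dominated at} a singularity $\sigma$ if \eqref{dom} holds for $x=\sigma$.

In this language, \cite[Theorem A]{AAS} says that a continuous admissible splitting is dominated if all singularities in $\Lambda$ are hyperbolic and the splitting is dominated at each of them. Our main result removes these hypotheses for generic vector fields.

\begin{maintheorem}\label{A}
For $1\le r\le\infty$ there is a residual set $\mathcal R\subset\mathfrak X^r(M)$ with the following property. Let $X\in\mathcal R$, and let $E\oplus F$ be an admissible splitting over a compact invariant set $\Lambda$. Then the splitting is dominated at every singularity $\sigma$ for which $\Lambda$ contains a nonempty open subset of $W^u(\sigma)$.

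Moreover, the splitting is dominated and $\Lambda$ is sectional-hyperbolic in each of these cases:
\begin{enumerate}
\item $\Lambda$ is Lyapunov stable, for instance attracting;
\item $\dim F=2$ and each singularity in $\Lambda$ is the $\alpha$-limit of a regular point of $\Lambda$.
\end{enumerate}
\end{maintheorem}

In the situation of the Lorenz attractor, genericity is not needed either.

\begin{maintheorem}\label{B}
Let $X$ be any $C^2$ vector field. Let $\Lambda$ be an attractor, or more generally a chain transitive Lyapunov stable set, with exactly one singularity. Then every continuous admissible splitting over $\Lambda$ with $\dim E=1$ is dominated.
\end{maintheorem}

Both proofs use the following extension of \cite[Theorem A]{AAS}. It comes from running the argument of that paper on a compact extension of $\Lambda$.

\begin{maintheorem}\label{C}
For any $C^1$ vector field and any compact invariant set, an admissible splitting which is dominated at each singularity is continuous and dominated.
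\end{maintheorem}

\subsection{Non-dominated singularities}
If domination fails at $\sigma$, the orbits of $\Lambda$ entering and leaving $\sigma$ are degenerate, much as in the orbit flips and inclination flips of bifurcation theory \cite{HS}. Theorem~\ref{A} uses the outgoing orbits. Their degeneracy is easy to destroy unless they are recurrent, so we need a $C^r$ connecting lemma. Shi, Tian and Wang \cite{STW} proved one for geometric Lorenz attractors. Ours, Lemma~\ref{connect}, has to work without invariant cones or a stable foliation.

Theorem~\ref{B} uses the incoming orbits. There can be at most two of them, and we show that this is too few for an attractor.

\section{Applications and other examples}\label{s:appl}

Suppose that $\Lambda$ is chain transitive and is not a single point. Then every hyperbolic singularity in $\Lambda$ is the $\alpha$-limit of a regular point of $\Lambda$, since otherwise it would be an attracting set of the restricted flow. Case (2) of Theorem~\ref{A} therefore gives the following.

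\begin{corollary}\label{cor3}
For a $C^r$-generic vector field on a three-manifold, every chain transitive set which is not a point and has an admissible splitting is sectional-hyperbolic.
\end{corollary}

The hypothesis at the singularities also disappears from \cite[Theorem B]{AAS}.

\begin{corollary}
Let $\Lambda$ be a Lyapunov stable set of $X\in\mathcal R$ with a continuous invariant splitting $E\oplus F$ of constant dimensions $s\ge1$, $d\ge2$. Suppose that, for each ergodic measure on $\Lambda$, the Lyapunov exponents along $E$ are negative and the two smallest along $F$ have positive sum. Then $\Lambda$ is sectional-hyperbolic.
\end{corollary}

Indeed, the splitting is admissible by Lemma~\ref{subadd} below, applied to $\log\|DX_t|_E\|$ and $\log\|(\wedge^2DX_t|_F)^{-1}\|$.

One would like domination to be automatic on every attractor. This is false. The next examples show that genericity is needed in Theorem~\ref{A}, and that the restrictions on $\dim E$, on smoothness and on the singularities are each needed in Theorem~\ref{B}.

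\begin{proposition}\label{ex1}
There are attractors with a continuous admissible splitting that is not dominated, in each of these cases:
\begin{enumerate}
\item $n=4$, $\dim E=2$, $X$ is $C^\infty$, and there is one singularity;
\item $n=3$, $X$ is $C^1$, and there is one singularity;
\item $n=3$, $X$ is $C^\infty$, and there are two singularities.
\end{enumerate}
\end{proposition}

Theorem~\ref{A} needs some outgoing orbits, because a single saddle can be a persistent counterexample \cite[Example 1]{AAS}. In high dimension, one outgoing orbit is not enough.

\begin{proposition}\label{ex2}
On some closed six-manifold there is a nonempty $C^1$-open set of vector fields, each having a chain transitive set, not a point, with a continuous admissible splitting that is not dominated.
\end{proposition}

We do not know whether Corollary~\ref{cor3} holds in dimensions four and five.

\section{Proof of Theorem \ref{C}}\label{s:C}

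We use the following known result; see \cite{Sc} and \cite[Proposition 3.4]{Ar}.

\begin{lemma}\label{subadd}
Let $(f_t)_{t\ge0}$ be a continuous subadditive family of functions over a continuous flow on a compact metric space. If $\lim f_t/t<0$ almost everywhere for each ergodic measure, then $f_t\le C-\lambda t$ for some $C,\lambda>0$.
\end{lemma}

The next lemma is essentially \cite[Lemma 5.1]{AAS}.

\begin{lemma}\label{flow}
If \eqref{ang} and \eqref{con} hold along an orbit, then every vector with bounded backward iterates lies in $F$. In particular $X\in F$.
\end{lemma}

\begin{proof}
We have $|\pi_Ev|\le k^2e^{-t/k}|DX_{-t}v|$ for all $t\ge0$.
\end{proof}

\begin{lemma}\label{spec}
Suppose that an admissible splitting is not dominated at $\sigma$. Then $DX(\sigma)|_{F_\sigma}$ has a simple real eigenvalue $-\alpha<0$, and its other eigenvalues have real part greater than $\alpha$. Some eigenvalue of $DX(\sigma)|_{E_\sigma}$ has real part in $[-\alpha,0)$. In particular $\sigma$ is hyperbolic and $\dim W^u(\sigma)=d-1$.
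\end{lemma}

\begin{proof}
The real parts on $E_\sigma$ are negative, and one of them is at least the smallest real part on $F_\sigma$. By \eqref{sec}, any two real parts on $F_\sigma$, counted with multiplicity, have positive sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\Gamma$ be the closure of $\{(x,E_x,F_x):x\in\Lambda\}$ in the bundle of pairs of subspaces. It is compact and invariant under the lifted flow. Each $(x,E',F')\in\Gamma$ is a splitting satisfying \eqref{ang}--\eqref{sec}. The family
\[
f_t(x,E',F')=\log\|DX_t|_{E'}\|+\log\|(DX_t|_{F'})^{-1}\|
\]
is continuous and subadditive on $\Gamma$. Let $\nu$ be an ergodic measure on $\Gamma$.

Suppose that $\nu$ projects to a singularity $\sigma$. Then $E'=E_\sigma$, by continuity of $E$ at $\sigma$. By \eqref{ang}, the norms of $(DX_t|_{F'})^{-1}$ and $(DX_t|_{F_\sigma})^{-1}$ are both comparable to the norm of the map induced by $DX_{-t}$ on $T_\sigma M/E_\sigma$. Domination at $\sigma$ gives $\lim f_t/t<0$.

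Otherwise $0\ne X\in F'$ almost everywhere, and $X$ has Lyapunov exponent zero by Poincar\'e recurrence. The two smallest exponents on $F'$ have positive sum, so the smallest is zero. Hence $\lim f_t/t\le-1/k$.

Lemma~\ref{subadd} now gives \eqref{dom} on all of $\Gamma$. A splitting of given dimensions that satisfies \eqref{dom} along a full orbit is unique \cite[Appendix B]{BDV}. So $\Gamma$ is a compact graph over $\Lambda$, and $E\oplus F$ is continuous.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s:A}

Fix $s$ and $d=n-s$. Call a regular point \emph{$k$-split} for a vector field if its full orbit carries an invariant splitting of these dimensions satisfying \eqref{ang}--\eqref{sec}. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{A connecting lemma without domination}
Let $X$ be $C^2$, let $A$ be a ball about $0$ in $\R^{d-1}$, and let $\varphi:A\to M$ be $C^1$. Let $Z_a$ be $C^2$ vector fields, linear in $a\in\R^{d-1}$, that vanish near $\sing(X)$. Assume that $\varphi(a)$ is $k$-split for $X^a=X+Z_a$ for each $a\in A$. Choose one such splitting for each $a$; no continuity in $a$ is required.

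Put $\Phi(a,t)=X^a_t(\varphi(a))$. For $a\in A$ and $b\in\R^{d-1}$, define along this orbit
\[
v(t)=\partial_a\Phi(a,t)\,b,\qquad g(t)=|X^a|,\qquad j(t)=|X^a\wedge\pi_Fv(t)|.
\]
For $0\le t\le T$, variation of constants gives $v(T)=DX^a_{T-t}v(t)+\int_t^TDX^a_{T-\tau}Z_b\,d\tau$. We project this identity to $E$. We also project it to $F$, pull it back to time $t$ and take the wedge with $X^a$. By \eqref{ang}--\eqref{sec}, with supremum norms,
\begin{align}
|\pi_Ev(t)|&\le k^2|v(0)|+k^3\|Z_b\|,\label{vE}\\
j(t)&\le ke^{-(T-t)/k}j(T)+k^3\|X^a\|\,\|Z_b\|.\label{vF}
\end{align}

\begin{lemma}\label{connect}
Suppose that for some $c,T_0>0$
\begin{equation}\label{grow}
j(T)\ge ce^{T/k}|b|\qquad\text{for all }a\in A,\ b\in\R^{d-1},\ T\ge T_0.
\end{equation}
Suppose also that $\omega(\varphi(0))$ contains singularities, all of them hyperbolic. Then there are arbitrarily small $a$ for which $\Phi(a,t)$ converges to a singularity of $X$ as $t\to+\infty$.
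\end{lemma}

The proof measures displacements relative to the speed of the flow, an idea that goes back to Liao; see \cite{GY}.

\begin{proof}
Write $x_t=\Phi(0,t)$ and $g_0(t)=|X(x_t)|$. We may assume that $x_t$ does not converge to a singularity. Shrinking $A$, we may also assume that $g(0)\ge c$ and $|v(0)|\le C|b|$.

\emph{Step 1: displacements.} Suppose that $a$ and $T\ge T_0$ satisfy
\begin{equation}\label{record}
g(t)\ge c\,e^{-(T-t)/(4k)}g(T),\qquad 0\le t\le T.
\end{equation}
Put $R=j(T)/g(T)^2$. We claim that
\begin{equation}\label{displ}
|b|\le CR\qquad\text{and}\qquad|v(t)|\le CR\,g(t),\quad 0\le t\le T.
\end{equation}
By \eqref{vF} and \eqref{grow}, $j(t)+|b|\le Ce^{-(T-t)/k}j(T)$. Since $g$ is bounded, \eqref{record} gives
\[
j(t)/g(t)^2+|b|/g(t)\le CR\,e^{-(T-t)/(2k)}.
\]
Write $\pi_Fv=\theta X^a+v^\perp$ with $v^\perp\perp X^a$, so that $|v^\perp|=j/g$. The variational equation for $\pi_Fv$ reads
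\[
\theta'X^a+\tfrac{D}{dt}v^\perp=\nabla_{v^\perp}X^a+\pi_FZ_b.
\]
Take the inner product with $X^a$ and use $\langle\frac D{dt}v^\perp,X^a\rangle=-\langle v^\perp,\nabla_{X^a}X^a\rangle$. This gives $|\theta'|\le C(j/g^2+|b|/g)$. As $|\theta(0)|\le C|b|$, integration yields $|\theta|\le CR$ on $[0,T]$. Together with \eqref{vE}, this proves \eqref{displ}.

\emph{Step 2: choice of times.} Take $S_m\to\infty$ with $g_0(S_m)=\min_{[0,S_m]}g_0\to0$ and with $x_{S_m}$ converging to a singularity $\sigma'$. Choose $C^2$ coordinates $(u,w)$ near $\sigma'$ with $W^s_{loc}=\{u=0\}$ and $W^u_{loc}=\{w=0\}$. In adapted norms and in a small box, $|u|$ increases exponentially along orbits, $|w|$ decreases, and $|X|$ is comparable to $|u|+|w|$. The orbit stays in this box during $[S_m-L_m,S_m]$, where $L_m\to\infty$.

Fix a large $N$ and let $T=S_m-N$. For large $m$,
\[
|u(x_T)|\le Ce^{-cN}g_0(S_m)\le Ce^{-cN}g_0(T).
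\]
Hence, for $S_m-L_m\le t\le T$, we have $g_0(t)\ge c|w(x_T)|\ge cg_0(T)$. For $t<S_m-L_m$ and $m$ large in terms of $N$, we have
\[
g_0(t)\ge g_0(S_m)\ge e^{-CN}g_0(T)\ge e^{-(T-t)/(4k)}g_0(T).
\]
Letting $N$ grow slowly with $m$, we obtain times $T_m\to\infty$ that satisfy \eqref{record} for $a=0$, with a fixed constant, and
\[
x_{T_m}\to\sigma',\qquad 0<\delta_m:=|u(x_{T_m})|/g_0(T_m)\to0.
\]

\emph{Step 3: reaching the stable manifold.} Let $\Omega_m$ be the open set of parameters with
\[
|a|<\sqrt{\delta_m},\qquad \dist(\Phi(a,t),x_t)<\sqrt{\delta_m}\,g_0(t)\quad(0\le t\le T_m).
\]
Since $|Z_a|\le C|a|\,|X|$ pointwise, $g/g_0\in[\frac12,2]$ on $[0,T_m]$ for $a\in\Omega_m$ and large $m$. So Step 1 applies with $T=T_m$. At the point $\Phi(a,T_m)$ we also have $|du(X)|\le C|u|\le C\sqrt{\delta_m}\,g(T_m)$.

Take any $a_m\in\Omega_m$. Along a subsequence, the splittings at $\Phi(a_m,T_m)$ converge to a splitting $E'\oplus F'$ of $T_{\sigma'}M$ satisfying \eqref{con} and \eqref{sec}. The flow directions converge to a line in $F'\cap V^s$, where $V^s=\ker du(\sigma')$ is the stable space. By \eqref{con}, $E'\subset V^s$. By \eqref{sec}, $F'\cap V^s$ is exactly that line. Thus $u$ takes values in $\R^{d-1}$, and $du$ is injective on the orthogonal complement of the line in $F'$.

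By compactness, $|du(v^\perp)|\ge c|v^\perp|=cRg$ at time $T_m$, uniformly in $a\in\Omega_m$ for large $m$. The other two components of $v(T_m)$ are negligible, because
\[
|\theta\,du(X)|\le C\sqrt{\delta_m}\,Rg,\qquad |\pi_Ev|\le C|b|\le Ce^{-T_m/k}Rg.
\]
So the map $U(a)=u(\Phi(a,T_m))$ satisfies $|DU(a)b|\ge cR\,g_0(T_m)$. In particular it is a local diffeomorphism on $\Omega_m$.

Lift the segment $\tau\mapsto(1-\tau)U(0)$ to a path $a(\tau)$ with $a(0)=0$. For $b=a'(\tau)$ we get $R\le C\delta_m$. By \eqref{displ}, as long as the lift exists,
\[
|a(\tau)|\le C\delta_m,\qquad\dist(\Phi(a(\tau),t),x_t)\le C\delta_m\,g_0(t)\quad(0\le t\le T_m).
\]
For large $m$ these inequalities confine the path to a compact subset of $\Omega_m$, so it extends to $\tau=1$. Then $\Phi(a(1),T_m)\in W^s_{loc}(\sigma')$, and $X^{a(1)}=X$ near $\sigma'$.
\end{proof}

\subsection{The residual set}
Let $\mathcal G\subset\mathfrak X^r(M)$ be the set of fields whose singularities are hyperbolic and have simple eigenvalues, with equal real parts only for conjugate pairs. It is open and dense. Cover it by countably many open sets $\mathcal V\subset\mathcal G$ on which the following objects depend continuously on $X$:
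\begin{itemize}
\item each singularity $\sigma$, and a unit eigenvector for each of its real eigenvalues;
\item the manifold $W^u_{loc}(\sigma)$ of points whose backward orbit stays in a fixed box of a fixed chart, written as a graph over a fixed ball.
\end{itemize}
Let $x_q(X)$ be the point of this graph above $q$.

Choose $\mathcal V$, an integer $k$, a singularity $\sigma$ with stable dimension $s+1$, and a rational point $q$. Choose also one of the eigenvectors $\xi$, with eigenvalue $-\alpha<0$, such that some eigenvalue at $\sigma$ has real part in $(-\alpha,0)$. Let $\mathcal B$ be the set of $X\in\mathcal V$ such that $x=x_q(X)$ has $|X(x)|\ge1/k$ and is $k$-split by a splitting that satisfies, in the chart,
\begin{equation}\label{flip}
\dist(\xi,E_{X_{-t}(x)})\ge1/k\qquad\text{for all }t\ge k.
\end{equation}
All these conditions pass to limits of splittings, so $\mathcal B$ is closed in $\mathcal V$.

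\begin{lemma}\label{meager}
The set $\mathcal B$ has empty interior.
\end{lemma}

\begin{proof}
Suppose that it contains a nonempty open set $\mathcal U$. Take $X\in\mathcal U$ of class $C^\infty$ and let $x=x_q(X)$. A perturbation supported away from $\sigma$ and from the backward orbit of $x$ changes neither $x_q$ nor $\xi$.

\emph{Step 1: we may assume that $x\notin\omega(x)$.} If $x\in\omega(x)$, then $\sigma\in\omega(x)$, and we apply Lemma~\ref{connect} with $\varphi\equiv x$. Identify $\R^{d-1}$ with a complement of $X(x)$ in $F_x$. Let $\psi$ be a smooth function with integral one, supported in $(\frac14,\frac34)$. Choose smooth fields $Z^0_a$, linear in $a$, with
\[
Z^0_a(X_t(x))=\psi(t)\,DX_t\,a,\qquad0\le t\le1.
\]
We take $Z_a=\chi Z^0_a$, where $\chi:M\to[0,1]$ is smooth and equals $1$ on $X_{[1/4,3/4]}(x)$. There is $K>0$, independent of $\chi$, with $k^3\|X^a\|\,\|Z_b\|\le K|b|$ for $|a|\le1$. By \eqref{sec}, there is $T_0>1$ with $|X\wedge DX_{T_0}b|\ge4K|b|$ for all $b$. Now choose $\chi$ so that its support misses $\sing(X)$, $X_{(-\infty,0]}(x)$ and $X_{[1,T_0]}(x)$.

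For small $a$ we have $X^a\in\mathcal U$, so $x$ is $k$-split for $X^a$. At $a=0$ we have $v(T_0)=DX_{T_0}b$. Hence $|X^a\wedge v(T_0)|\ge3K|b|$ for small $a$, and \eqref{vE} gives $j(T_0)\ge2K|b|$. Then \eqref{vF} with $t=T_0$ gives \eqref{grow}. We replace $X$ by the field $X^a\in\mathcal U$ provided by Lemma~\ref{connect}.

\emph{Step 2: destroying \eqref{flip}.} Write $T_\sigma M=V^-\oplus V^+$, where $V^-$ corresponds to the eigenvalues with real part at most $-\alpha$ and $V^+$ to the others. Then $\xi\in V^-$ and $\dim V^+\ge d$.

This splitting at $\sigma$ is dominated, and $X_{-t}(x)\to\sigma$. The invariant cones around it give a subspace $G\subset T_xM$ with $\dim G=\dim V^+$, such that the backward iterates of every complement of $G$ converge to $V^-$. Vectors outside $G$ are therefore unbounded in the past, so $X(x)\in G$. The space $G$ depends only on the derivative along the backward orbit.

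The space $H=E_x\oplus\R X(x)$, on the other hand, is determined by the future. Indeed, \eqref{con} and \eqref{sec} give
\begin{equation}\label{H}
H=\{v\in T_xM:\ \textstyle\sup_{t\ge0}|DX_tv\wedge X(X_t(x))|<\infty\}.
\end{equation}

Since $x\notin\omega(x)\cup\alpha(x)$, the orbit of $x$ crosses a small flow box around $X_1(x)$ exactly once. Take coordinates $(t,w)$ in the box with $X=\partial_t$ and with the orbit given by $w=0$. Let $Y=X+\chi_1(t,w)\,(0,Bw)$, where $B$ is a small matrix and $\chi_1$ is a bump function with $\int\chi_1(t,0)\,dt=1$.

Then $Y\in\mathcal U$, and the orbit of $x$ and the space $G$ are unchanged. The derivative across the box is multiplied by $e^B$. Hence the space $H^Y$ given by \eqref{H} for $Y$ is, modulo $X(x)$, the image of $H$ under an arbitrary linear map near the identity.

Both $H$ and $G$ contain $X(x)$, and $\dim H+\dim G\ge n+1$. So we can choose $B$ with $H^Y+G=T_xM$. Let $E^Y\oplus F^Y$ be a splitting witnessing $Y\in\mathcal B$. By \eqref{H}, $E^Y_x+G=T_xM$, so $E^Y_x$ contains a complement of $G$. Therefore $\dist(\xi,E^Y_{Y_{-t}(x)})\to0$, which contradicts \eqref{flip}.
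\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\mathcal R$ be the complement in $\mathcal G$ of all the sets $\mathcal B$, for all values of $s$. There are countably many, so $\mathcal R$ is residual by Lemma~\ref{meager}.

Let $X\in\mathcal G$, and suppose that an admissible splitting over $\Lambda$ is not dominated at $\sigma$. By Lemma~\ref{spec} and the definition of $\mathcal G$, there is an eigenvector $\xi\in F_\sigma$ with eigenvalue $-\alpha$, and some eigenvalue has real part in $(-\alpha,0)$. If $\Lambda$ contains a nonempty open subset of $W^u(\sigma)$, then by invariance it contains a regular point $x=x_q(X)$ with $q$ rational. Since $E_{X_{-t}(x)}\to E_\sigma$ and $\xi\notin E_\sigma$, we get $X\in\mathcal B$ for large $k$. Thus $X\notin\mathcal R$, which proves the first assertion.

In case (1), $\Lambda$ contains all of $W^u(\sigma)$. In case (2), a non-dominated singularity has $\dim W^u(\sigma)=1$, so any regular orbit in $W^u(\sigma)$ is open in it. In both cases the splitting is dominated at every singularity, and Theorem~\ref{C} applies.
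\end{proof}

\section{Proof of Theorem \ref{B}}\label{s:B}

Suppose that the splitting is not dominated. By Theorem~\ref{C}, it is not dominated at the singularity $\sigma$. By Lemma~\ref{spec}, the stable eigenvalues are $-\beta$ on $E_\sigma$ and $-\alpha$ in $F_\sigma$, with $0<\beta\le\alpha$. Fix $\lambda>\alpha$ smaller than the real parts of the unstable eigenvalues. Recall that $W^u(\sigma)\subset\Lambda$.

\subsection{The passage near the singularity}
Extend $X$ from a neighborhood of $\sigma$ to a $C^2$ field on $\R^n$ that is $C^1$-close to its linear part. Since $\alpha-\beta<\lambda$, the $C^r$ section theorem \cite{HPS} shows that its unstable foliation is $C^1$. Projection along the leaves onto the stable manifold is then $C^1$ and commutes with the flow. By Hartman's theorem, a $C^2$ flow is $C^1$ linearizable at a hyperbolic sink \cite{Ha,CS}. Applying it on the stable manifold, we obtain $C^1$ functions $y,z$ near $\sigma$ with
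\[
y\circ X_t=e^{-\beta t}y,\qquad z\circ X_t=e^{-\alpha t}z.
\]

Complete them to a chart $(u,y,z)$, where $u\in\R^{d-1}$ is $C^2$ and $W^s_{loc}(\sigma)=\{u=0\}$. We arrange that $E_\sigma$ is the $y$-axis, that $F_\sigma=\{dy=0\}$, and that $\frac d{dt}|u|\ge\lambda|u|$ in an adapted Euclidean norm. Define the cross-sections
\[
\Sigma_\delta=\{|z|=1,\ |u|<\delta,\ |y|<\delta\},\qquad \Pi=\{|u|=1,\ |y|\le1,\ |z|\le1\}.
\]
Let $\bar E$ and $\bar F$ be the traces of $E\oplus\R X$ and $F$ on them. After a dilation of the chart, the box $\{|u|,|y|,|z|\le2\}$ is as small as we wish. We may thus assume the following in it:
\begin{enumerate}
\item[(i)] $|dy|\le\frac{\beta}{4\alpha}(|du|+|dz|)$ on $F$;
\item[(ii)] $|dy|\ge2(|du|+|dz|)$ on $\bar E$ at the points of $\Lambda\cap\Pi$;
\item[(iii)] a tangent vector, or a difference of two points, in the cone $|dy|+|dz|\le|du|$ has its $u$-component multiplied in norm by at least $e^{\lambda t}/2$ in time $t$, as long as the orbits stay in the box.
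\end{enumerate}

Along an orbit in $\Lambda\cap\{u=0\}$, the vector $X=(0,-\beta ye^{-\beta t},-\alpha ze^{-\alpha t})$ lies in $F$, and $F$ tends to $\{dy=0\}$. Since $\beta\le\alpha$, this forces
\begin{equation}\label{two}
\Lambda\cap\{u=0\}\subset\{y=0\}.
\end{equation}
So $\Lambda\cap W^s(\sigma)$ contains at most two regular orbits.

A point $p\in\Sigma_\delta$ with $u(p)\ne0$ reaches $\Pi$ at a point $P(p)$ after a time $\tau(p)$. This time tends to infinity as $\delta\to0$. Put $h(p)=e^{-\alpha\tau(p)}=|z(P(p))|$, and put $h(p)=0$ if $u(p)=0$. Then $|u(p)|\le h(p)^{\lambda/\alpha}$. For two points $p,p'$ we write $\Delta u,\Delta y,\Delta z$ for the differences of their coordinates, and $\varrho(p,p')=|\Delta u|+|\Delta z|$.

\begin{lemma}\label{pass}
Given $K,\eps>0$, the following holds for small $\delta$. Let $p\in\Lambda$ and $p'$ lie in the same component of $\Sigma_\delta$, off $\{u=0\}$. Then:
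\begin{enumerate}
\item[(a)] if $|\Delta y|\le K|\Delta u|$, then $|\Delta u|\le\eps\,\varrho(P(p),P(p'))$;
\item[(b)] $|y(P(p'))-y(P(p))|\le\frac12\varrho(P(p),P(p'))+\eps|\Delta y|$;
\item[(c)] $|y(P(p'))|\le\frac12\max\{h(p),h(p')\}+\eps|\Delta y|$, and this also holds when $u(p)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tau=\tau(p)$, $\tau'=\tau(p')$ and $\tau_*=\min\{\tau,\tau'\}$.

(a) At $(0,0,\pm1)$, nonzero vectors with $dz=0$ and $|dy|\le K|du|$ are not tangent to $W^s(\sigma)$. After a fixed time they lie in the interior of the cone in (iii). For small $\delta$ the same is true of $p'-p$. Hence, with $C$ independent of $\delta$,
\[
|\Delta u|\le Ce^{-\lambda\tau_*}|u(X_{\tau_*}(p))-u(X_{\tau_*}(p'))|.
\]
The last difference is at most $|u(P(p))-u(P(p'))|+C\min\{1,|\tau-\tau'|\}$. Also $|h(p)-h(p')|\ge ce^{-\alpha\tau_*}\min\{1,|\tau-\tau'|\}$. So $|\Delta u|\le Ce^{-(\lambda-\alpha)\tau_*}\varrho(P(p),P(p'))$.

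(b), (c) By (i), the same expansion applies to vectors in the $(d-1)$-dimensional space $\bar F_p$. Thus there is $v\in\bar F_p$ with $du(DX_\tau v)=du(X(P(p)))$ and $|v|\le Ce^{-\lambda\tau}$. The vector $X(P(p))-DX_\tau v$ lies in $F$, and its components satisfy
\[
du=0,\qquad |dz|=\alpha e^{-\alpha\tau},\qquad dy=-e^{-\beta\tau}\bigl(\beta y(p)+dy(v)\bigr).
\]
By (i), $|y(p)|e^{-\beta\tau}\le\frac14e^{-\alpha\tau}+Ce^{-\lambda\tau}\le\frac12e^{-\alpha\tau}$. As $\beta\le\alpha$, we get $|y(p)|e^{-\beta\tau_*}\le\frac12e^{-\alpha\tau_*}$, and therefore
\[
|y(p)|\,|e^{-\beta\tau}-e^{-\beta\tau'}|\le\tfrac12e^{-\alpha\tau_*}\bigl(1-e^{-\alpha|\tau-\tau'|}\bigr)=\tfrac12|h(p)-h(p')|.
\]
Both claims now follow from $y(P(p'))=e^{-\beta\tau'}(y(p)+\Delta y)$.
\end{proof}

\subsection{An orbit that avoids the singularity}
For three-dimensional attractors with a dominated splitting, the next lemma follows from the work of Bautista and Morales \cite{BM}. The use of thin cross-sections to gain expansion is as in \cite{BM,Mo}.

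\begin{lemma}\label{nonsing}
The set $\Lambda$ contains a nonempty compact invariant set without singularities.
\end{lemma}

\begin{proof}
Suppose not. Then $\sigma\in\omega(q)$ for every $q\in\Lambda$. An \emph{$\ell$-bar} is a continuum $I\subset\Pi$ with a marked point $q\in I\cap\Lambda$ such that
\[
\max_I\varrho(q,\cdot)=\ell,\qquad\max_I|y-y(q)|\le\ell.
\]
We shall \emph{trim} continua by the boundary bumping lemma: if $f$ is continuous on a continuum and $f(q)<a\le\max f$, then some subcontinuum through $q$ has $\max f=a$.

\begin{claim}\label{flight}
There are $c_0,K>0$ with the following property. For each small $\delta$ there are $T,\eta>0$ such that every $\ell$-bar with $\ell\le\eta$ has a subcontinuum which flows, in time at most $T$, onto a continuum $J\subset\Sigma_\delta$. This continuum contains a point $p\in\Lambda$, and with $r=c_0\ell$ we have
\[
\max_J|u-u(p)|=r,\qquad\max_J|y-y(p)|\le Kr.
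\]
\end{claim}

The orbit of any $q\in\Lambda\cap\Pi$ enters $\{|u|,|y|,|z|\le1\}$ arbitrarily close to $\{u=0\}$. By \eqref{two}, it meets $\Sigma_{\delta/2}$ at some point $p$. By compactness, the time this takes can be bounded in terms of $\delta$. Let $\Psi$ be the holonomy from a neighborhood of $q$ to $\Sigma_\delta$, and let $L=D\Psi(q)$. For $q'$ in a bar marked at $q$,
\[
q'-q=v_1+v_2+o(\ell),\qquad\Psi(q')-p=Lv_1+Lv_2+o(\ell),
\]
with $v_1\in\bar E_q$ and $v_2\in\bar F_q$. For fixed $\delta$, the errors are uniform as $\ell\to0$.

On both sections, $X$ is uniformly transverse and bounded away from zero. So \eqref{con} and \eqref{sec} give $|Lv_1|\le C\ell$ and $|Lv_2|\ge c|v_2|$, with constants independent of $\delta$. By (ii), $|v_2|\ge c\ell$ when $\varrho(q,q')=\ell$. By (i), $|dy(Lv_2)|\le|du(Lv_2)|$. Finally, $E\oplus\R X$ is tangent to $W^s(\sigma)$ on $\Lambda\cap\{u=0\}$, so $|du(Lv_1)|/\ell\to0$ uniformly as $\delta\to0$.

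For small $\delta$, and then small $\eta$, the function $|u-u(p)|$ therefore reaches $c_0\ell$ on the image of the bar, and $|y-y(p)|\le|u-u(p)|+C\ell$ there. Trimming proves the claim.

Fix $\eps$ with $8\eps\le c_0$ and $4\eps Kc_0\le1$. Then fix $\delta$ so that Claim~\ref{flight} holds and Lemma~\ref{pass} holds for $8K$ and $\eps$. Decrease $\eta$ so that $(2\ell)^{\lambda/\alpha}<c_0\ell/2$ for $\ell\le\eta$.

\begin{claim}\label{bar}
The set $\Lambda$ contains an $\eta$-bar.
\end{claim}

If $d\ge3$, take an arc in the sphere $W^u_{loc}(\sigma)\cap\Pi$. So let $d=2$. Then $P$ extends continuously to each half $\{\pm u\ge0\}$ of $\Sigma_\delta$, sending $\{u=0\}$ to $q^\pm=(\pm1,0,0)\in\Lambda$. Estimates (b) and (c) persist for $u(p')=0$.

We show that the closure of the forward orbit of an $\ell$-bar, $\ell\le\eta$, contains a $2\ell$-bar. Take $J$, $p$ and $r$ from Claim~\ref{flight}. There are three cases.
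\begin{itemize}
\item \emph{$J$ misses $\{u=0\}$.} By (a), $\varrho(P(p),\cdot)$ reaches $2\ell$ on $P(J)$, and we trim at this value. By (b), $|y-y(P(p))|\le\ell+\eps Kr\le2\ell$ on the resulting continuum.
\item \emph{$J$ meets $\{u=0\}$ and $h(p)\ge2\ell$.} Take a subcontinuum joining $p$ to $\{u=0\}$ inside one closed half. Its image contains $P(p)$ and $q^\pm$, so $\varrho(P(p),\cdot)$ again reaches $2\ell$. We conclude as before.
\item \emph{$J$ meets $\{u=0\}$ and $h(p)<2\ell$.} Then $|u(p)|<r/2$. So some $p'\in J$ has $|u(p')|>r/2$, and hence $h(p')>2\ell$. Take a subcontinuum joining $p'$ to $\{u=0\}$ inside one closed half. Mark its image at $q^\pm$ and trim at $\varrho(q^\pm,\cdot)=2\ell$. By (c), $|y|\le\ell+\eps Kr\le2\ell$ on the resulting continuum.
\end{itemize}

Start with the segment of length $2^{-m}\eta$ issuing from $q^+$ in the $z$-direction. After $m$ steps we obtain an $\eta$-bar in the closure of its forward orbit. By Lyapunov stability, these bars accumulate only on $\Lambda$ as $m\to\infty$. A Hausdorff limit of them proves Claim~\ref{bar}.

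Now take an $\eta$-bar in $\Lambda$, and let $J\subset\Lambda$ and $r=c_0\eta$ be given by Claim~\ref{flight}. Some $p_1\in J$ has $|u(p_1)|\ge r/2$, and $|u-u(p_1)|$ reaches $r/2$ on $J$. Trim at $|u-u(p_1)|=r/4$. On the resulting continuum $|u|\ge r/4$, so $\tau$ is bounded in terms of $\eta$. Also $|y-y(p_1)|\le2Kr$ there. By (a), the image under $P$ can be trimmed at $\varrho(P(p_1),\cdot)=\eta$. By (b), the result is an $\eta$-bar in $\Lambda$.

Iterating, we obtain a nested sequence of subcontinua of the first bar. The forward orbit of a point in their intersection returns to $\Pi$ forever, at bounded intervals. It cannot accumulate on $\sigma$, a contradiction.
\end{proof}

\subsection{End of the proof}
By \cite[Corollary 1]{AAS}, every compact invariant subset of $\Lambda$ without singularities is hyperbolic. Its strong unstable manifolds have dimension $d-1$. Let $\Lambda_0$ be such a set, given by Lemma~\ref{nonsing}. Let $D$ be a small open strong unstable disk at one of its points.

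Then $D\subset\Lambda$ by Lyapunov stability. The disk is transverse to $X$, and it is tangent to $F$ by Lemma~\ref{flow}. So \eqref{sec} gives \eqref{grow} when $Z_a=0$ and $\varphi$ is any local parametrization of $D$. By Lemma~\ref{connect}, every $x\in D$ with $\sigma\in\omega(x)$ lies in the closure of $D\cap W^s(\sigma)$.

We claim that $D\cap W^s(\sigma)$ is dense in $D$. Otherwise some nonempty open subset of $D$ has no point whose forward orbit accumulates on $\sigma$. By Baire's theorem, a smaller open set $D'$ has its forward orbit at positive distance from $\sigma$. The closure of the full orbit of $D'$ then has no singularities, so it is hyperbolic.

Fix $x_0\in D'$. Let $\Lambda_1$ be the set of all limits of points $X_{t_m}(x_m)$ with $x_m\in D'$, $x_m\to x_0$ and $t_m\to+\infty$. This is a nonempty compact invariant subset of that hyperbolic set. The local strong unstable manifold of $X_{t_m}(x_m)$ is the image of a subset of $D'$ shrinking to $x_0$. So $\Lambda_1$ contains the unstable manifolds of its points. The local stable manifolds of its points then cover a neighborhood of $\Lambda_1$, and $\Lambda_1$ is attracting. Chain transitivity gives $\Lambda=\Lambda_1$. This is impossible because $\sigma\notin\Lambda_1$, and the claim follows.

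By \eqref{two}, $D\cap W^s(\sigma)$ lies in at most two orbits. Each of them tends to $\sigma$ in the future and to $\Lambda_0$ in the past, and meets $D$ in a countable set. By density, $D\setminus\Lambda_0$ is contained in these orbits. It is therefore a countable open subset of $D$, hence empty. But $D\subset\Lambda_0$ is incompatible with $D\cap W^s(\sigma)\ne\emptyset$. This proves Theorem~\ref{B}.\qed

\section{Examples}\label{s:ex}

\subsection{Proof of Proposition \ref{ex1}}

\emph{Item (1).} Take a smooth geometric Lorenz attractor with splitting $E^s\oplus F$ and weak stable eigenvalue $-\alpha$. Multiply the flow by $\dot w=-\alpha w/2$. The attractor lies in $\{w=0\}$. The splitting $(E^s\oplus\R\partial_w)\oplus F$ is continuous and admissible, and it is not dominated at the singularity.

\emph{Items (2) and (3).} We vary the geometric Lorenz construction \cite{GW,AP}. The building block is the cube $[-1,1]^3$ with
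\[
\dot x=x,\qquad\dot y=-\beta y,\qquad\dot z=-\zeta(z).
\]
Faces are joined by flow tubes with constant transit time and affine transition maps. In each tube, $\kappa=\pm\frac14$ has the sign required by orientation.

For (2), use one cube with
\[
\beta=0.9,\qquad\zeta(z)=0.9\,z\Bigl(1-\frac{0.1}{2-\log|z|}\Bigr).
\]
This field is $C^1$, with $\zeta'(0)=0.9$. The two tubes send $(\pm1,y,z)$ to
\begin{equation}\label{tube}
\bigl(\pm(1.8z-0.9),\ \pm\tfrac12+\kappa y,\ 1\bigr).
\end{equation}

For (3), use two cubes with $\zeta(z)=0.95z$. Take $\beta=1$ in the first and $\beta=\frac12$ in the second. Two tubes send $(\pm1,y,z)$ in the first cube to $(\pm z,\kappa y,\pm1)$ in the second. Two more send $(\pm1,y,\pm z)$ in the second cube to the point \eqref{tube} in the first.

In both cases, consider the return map $\mathcal P$ to $\Sigma=\{|x|\le0.95,\ z=1\}$ in the first cube. It is injective and contracts the $y$-lines by a factor at most $\frac14$. It lies over a Lorenz map $f$ with $f(0^\pm)=\mp0.9$ and $f'>\sqrt2$. As in \cite{GW,AP}, it defines a transitive attractor $\Lambda$ containing the singularities. The set $\Lambda\cap\Sigma$ consists of $\mathcal P(\Lambda\cap\Sigma\setminus\{x=0\})$ and the two points $(\mp0.9,\pm\frac12,1)$. The $y$-direction defines a continuous invariant line field $E$.

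To construct $F$, consider an orbit entering a cube at $(x_0,y_0,\pm1)$. The plane spanned there by $X$ and $(1,m,0)$ becomes, at time $t$, the plane $dy=A\,dx+B\,dz$ with
\[
A=me^{-(1+\beta)t},\qquad B=-(\beta y_0+mx_0)\,e^{-\beta t}/\dot z(t).
\]
In the first cube, $e^{-\beta t}/\dot z(t)\to0$. For (2), this holds because $\int^\infty dt/(2-\log z(t))=\infty$. In the second cube, orbits coming from $\Sigma$ satisfy $|y_0|\le|x_0|\le e^{-t}$ until they leave. So in every case
\begin{equation}\label{AB}
A,B\to0\quad\text{as }t\to\infty,\ \text{uniformly for bounded }m.
\end{equation}

The slope after one return is an affine function of $m$, with linear coefficient less than $\frac12$ in absolute value. Assign slope zero to the points $(\mp0.9,\pm\frac12,1)$. By \eqref{AB}, this defines a contraction on the space of continuous slope functions on $\Lambda\cap\Sigma$. Its fixed point gives an invariant plane field $F$ transverse to $E$. Put $F=\{dy=0\}$ at the singularities. Then $F$ is continuous on $\Lambda$, again by \eqref{AB}.

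For each ergodic measure, $E$ has a negative exponent and $F$ has a positive area exponent. At the singularities this is read from the eigenvalues. For the other measures it follows from the contraction and expansion of $\mathcal P$. By Lemma~\ref{subadd}, the splitting is admissible. It is not dominated at the singularity in (2), nor at the second singularity in (3).\qed

\subsection{Proof of Proposition \ref{ex2}}
Let $N$ carry the suspension flow of a hyperbolic automorphism of $\mathbb T^3$ with one stable direction. Use local coordinates $(a,t,b_1,b_2)$ along the stable, flow and unstable directions. On $N\times[-1,1]^2$, add the equations $\dot p=-Lp$ and $\dot q=Lq$, with $L$ large. Then $\Lambda_0=N\times\{0\}$ is a normally hyperbolic manifold and a transitive hyperbolic set. Over it, let $E$ be the strong stable bundle, of dimension two, and let $F$ be the weak unstable bundle.

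In a disjoint cube of $N\times\mathbb S^2$, place a linear saddle $\sigma$. Use coordinates $(u_1,u_2,u_3,y_1,z,y_2)$, with eigenvalues $3,3,3,-1,-2,-3$. Let $E_\sigma$ be the $(y_1,y_2)$-plane and $F_\sigma$ the $(u,z)$-space. This splitting is not dominated. Join the two pieces by two thin tubes with transition maps
\begin{align*}
\{u_1=1\}\to\{p=1\}&:\quad y_2=a,\quad y_1=t,\quad u_2=b_1,\quad z=b_2+tb_1,\quad u_3=\pm q;\\
\{q=1\}\to\{z=1\}&:\quad u=(t,b_1,b_2),\quad y_1=a,\quad y_2=\pm p.
\end{align*}
The signs are fixed by orientation. Extend the field to the whole manifold. The two choices below can be made for every $C^1$-close field, using the continuations of all the objects involved.

\emph{An orbit from $\sigma$ to $\Lambda_0$.} Along $W^u(\sigma)$, the backward growth rates define a flag $G^0\subset G^1\subset G^2$ with $G^0=TW^u(\sigma)$. It depends continuously on the field. In the model, $G^1=G^0\oplus\R\partial_{y_1}$ and $G^2=G^1\oplus\R\partial_z$.

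In the first cross-section, $W^u(\sigma)$ meets $W^s(\Lambda_0)=\{q=0\}$ transversally along an arc parametrized by $b_1$. On this arc, let $E_x$ be the tangent space to the strong stable leaf. In the model it is spanned, modulo $G^0$, by $\partial_{y_2}$ and $\partial_{y_1}+b_1\partial_z$. Thus $E_x\cap G^0=0$, $E_x\not\subset G^2$, and $\det(E_x,G^1)$ changes sign along the arc. These properties persist.

Choose a zero $x$ of the determinant. Choose a four-dimensional space $F_x\ne G^1$ with $G^0\subset F_x\subset G^2$. Since $E_x\cap G^2$ is a line in $G^1$ outside $G^0$, we have $E_x\oplus F_x=T_xM$. The backward iterates of this splitting converge to $E_\sigma\oplus F_\sigma$. Its forward iterates approach the splitting over $\Lambda_0$, because the latter is dominated.

\emph{An orbit from $\Lambda_0$ to $\sigma$.} Let $W^{ss}$ be the strong stable surface of $\sigma$ tangent to the $(z,y_2)$-plane. In the second cross-section it meets $W^u(\Lambda_0)=\{p=0\}$ transversally, at a point $x'$ whose orbit tends to $\sigma$ along the $z$-direction.

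Let $F_{x'}$ be the tangent space to the weak unstable leaf. It contains $X(x')$ and is transverse to $W^s(\sigma)$. Let $E_{x'}$ be a plane in $T_{x'}W^s(\sigma)$ that contains the most contracted line and differs from $T_{x'}W^{ss}$. Then $E_{x'}\oplus F_{x'}=T_{x'}M$. This splitting converges to $E_\sigma\oplus F_\sigma$ in the future, and it approaches the splitting over $\Lambda_0$ in the past.

The union of $\Lambda_0$, $\sigma$ and these two orbits is compact and chain transitive, and the splitting over it is continuous. Its ergodic measures are carried by $\Lambda_0$ or by $\sigma$, so the splitting is admissible by Lemma~\ref{subadd}. It is not dominated at $\sigma$.\qed

\end{document}
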